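\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{probl}[lem]{Problem}
\newtheorem{qtn}{Question}

\begin{document}
\title[The ubiquity of wild intervals]{Linear inequalities in Riesz groups and the ubiquity of wild intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Farkas lemma for Riesz groups with no unperforation hypothesis. In a simple Riesz group other than $\Z$, a finite system of strict linear inequalities with integer coefficients is solvable unless adding up some of its inequalities gives a contradiction. We also determine the algebraically closed partially ordered abelian groups. Two universality theorems follow for a simple Riesz group $G$. (a) If strict unperforation fails, then $G$ contains every simple component, and its bounded intervals realize every finite pattern of inclusions and non-inclusions that is compatible with a state. In particular, the monoid of intervals is separative if and only if $G$ is strictly unperforated. (b) If some proper interval has a multiple equal to $G^+$, then the monoid of intervals contains every countable positively ordered monoid that satisfies one obvious necessary condition. We apply these results to the non-stable K-theory of multiplier algebras.
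\end{abstract}

\maketitle

\section*{Introduction}

If $A$ is a separable $C^*$-algebra with real rank zero and stable rank one, then the projections of its multiplier algebra are classified by intervals in the Riesz group $K_0(A)$ (\cite{G2}, \cite{Per}). The same holds for idempotents over unit-regular rings \cite{AP}. When the group is simple and strictly unperforated, Perera described these intervals by means of affine functions \cite{Per}, and Ortus and Pardo showed that the description fails for all other simple Riesz groups \cite{OP}.

What happens for those other groups has been explored through examples. Wehrung found a simple Riesz group $G$ with an interval $D\ne G^+$ such that $2D=G^+$ \cite{W3}, and Pardo found one of rank one \cite{P}. Ortus, Pardo and Perera \cite{OPP} then built groups with intervals whose first multiple equal to $G^+$ is prescribed, and with unbounded intervals having no such multiple. Each example comes from a construction designed for it, which leaves the general question.

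\begin{qtn}
Which configurations of elements, and of intervals, exist in a given simple Riesz group that is not strictly unperforated?
\end{qtn}

We show that the answer hardly depends on the group. The reason is a general existence theorem. For dimension groups, questions about finitely many elements are reduced to $\Z^n$ by the theorem of Effros, Handelman and Shen \cite{EHS}, and linear systems over unperforated groups have been studied in, e.g., \cite{W2} and \cite{Sc}. That reduction is unavailable in the presence of perforation. Call a finite system of linear inequalities \emph{consistent} if every sum of its inequalities in which the unknowns cancel is true. In Section~1 we prove that \emph{all consistent systems over $G$ are solvable if and only if $G$ is a directed Riesz group with divisible positive cone}. In Section~2 we deduce that consistent systems over any Riesz group with order-unit are solvable up to a uniformly bounded error. This leads to our main tool: \emph{in a simple Riesz group other than $\Z$, every strictly consistent system has a strict solution}, and this property characterizes such groups among the simple ones.

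Section~3 shows that one failure of strict unperforation reproduces all the others. \emph{Such a group contains every simple component, and its bounded intervals realize every finite pattern that bounded intervals can realize in any simple group.} As a consequence, \emph{the monoid of intervals of a simple Riesz group is separative exactly when the group is strictly unperforated}. In Section~4 we assume that $G$ has a single interval of Wehrung's type, and we \emph{determine all countable ordered submonoids of its monoid of countably generated intervals}. In particular, intervals of all the kinds constructed in \cite{OPP} are already present in the groups of Wehrung and Pardo. The closest precedent that we know for this all-or-nothing behaviour is the theorem of Antoine, Perera, Thiel and Vilalta \cite{APTV} that, given some divisibility, weak forms of comparison in the Cuntz semigroup imply the strongest one.

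The consequences for K-theory are in Section~5. We do not solve the realization problem \cite{Ara} that motivates the subject, and no ring or $C^*$-algebra is constructed here. Our results apply to every algebra in the relevant classes.

Our reference for partially ordered abelian groups is \cite{G1}. We write $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$, and $g>0$ means $g\in G^+\setminus\{0\}$. A \emph{Riesz group} is a partially ordered abelian group with the interpolation property, or equivalently the Riesz decomposition property. A group is \emph{simple} if $G^+\neq\{0\}$ and every $g>0$ is an order-unit. It is \emph{strictly unperforated} if $ng>0$, with $n\in\N$, implies $g>0$. A \emph{simple component} is $\Z$ ordered by a submonoid of $\Z^+$ with finite complement. ``Other than $\Z$'' means not order-isomorphic to $(\Z,\Z^+)$.

An \emph{interval} is a non-empty, upward directed, hereditary subset of $G^+$. The sum $X+Y$ consists of the positive elements lying below some $x+y$ with $x\in X$, $y\in Y$. The intervals with a countable cofinal subset form a monoid $\Lambda_\sigma(G^+)$, which we order by inclusion. An interval is \emph{proper} if it differs from $G^+$, \emph{bounded} if it is contained in some $[0,g]$, and \emph{unbounded} if every state has infinite supremum on it. A monoid is \emph{separative} if $2a=a+b=2b$ implies $a=b$.

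\section{Linear systems in Riesz groups}

In this section we solve linear systems exactly, assuming that positive elements can be divided. We shall often use the following consequences of Dickson's lemma. Let $\lambda\colon(\Z^+)^r\to\Z^n$ be additive.
\begin{itemize}
\item The monoid $\lambda^{-1}(0)$ is generated by its finitely many minimal non-zero elements.
\item Each set $\lambda^{-1}(t)$ has finitely many minimal elements, and each of its elements is a minimal one plus an element of $\lambda^{-1}(0)$.
\item If $n=1$ and $t\geq0$, then $\{w\mid\lambda(w)\le t\}$ has a finite subset such that all its elements are sums of elements of that subset.
\end{itemize}
The third statement follows from the first two after adding a slack variable.

\begin{defi}\label{system}{\rm
A \emph{system} over $G$ in $n$ unknowns is a finite family of inequalities
\[
a_i\cdot x+g_i\geq 0\qquad(1\le i\le r),
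\]
where $a_i\in\Z^n$, $g_i\in G$, and $x$ ranges over $G^n$. A \emph{balanced combination} is a vector $w\in(\Z^+)^r$ with $\sum w_ia_i=0$, and its \emph{value} is $\sum w_ig_i$. The system is \emph{consistent} if all values are $\geq0$. It is \emph{strictly consistent} if all non-zero balanced combinations have value $>0$. A \emph{strict solution} is one with $a_i\cdot x+g_i>0$ for all $i$.}
\end{defi}

Both forms of consistency need only be checked on the minimal non-zero balanced combinations. These are finite in number and depend only on the vectors $a_i$.

A system is consistent if and only if it has a solution in some group into which $G$ order-embeds. One direction is clear. For the other, let $S$ be the submonoid of $\Z^n\oplus G$ generated by $\{0\}\times G^+$ and the pairs $(a_i,g_i)$. Order $(\Z^n\oplus G)/(S\cap-S)$ by the image of $S$. Consistency says that $G$ order-embeds into this group, and the basis of $\Z^n$ gives a solution.

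Interpolation enters only through the next lemma, in which all lower bounds have coefficient one.

\begin{lem}\label{onesided}
Let $G$ be a directed Riesz group, let $L\subseteq G$ be finite and non-empty, and let $T\subseteq\Z^+\times G$ be finite. Suppose that, for each $(q,h)$ in $T$, every sum of $q$ elements of $L$ (repetitions allowed) is $\le h$. Then $L$ has an upper bound $z$ such that $qz\le h$ for all $(q,h)$ in $T$.
\end{lem}
\begin{proof}
Pairs with $q=0$ impose no condition on $z$. Fix $(q,h)$ with $q\geq1$. We choose upper bounds $z_1,\dots,z_q$ of $L$ in turn, so that
\[
z_1+\dots+z_t+\sigma\le h\quad\text{for every sum $\sigma$ of $q-t$ elements of $L$.}
\]
If $z_1,\dots,z_{t-1}$ have been chosen, then every element of $L$ lies below each of the finitely many elements $h-z_1-\dots-z_{t-1}-\sigma$, and we take $z_t$ to be an interpolant.

Finally, interpolate $z$ between $L$ and all the elements $z_t$ obtained from all pairs. If there are none, use directedness.
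\end{proof}

We say that $G^+$ is \emph{divisible} if, for $g\in G^+$ and $c\in\N$, there is $x\in G^+$ with $cx=g$. Such an $x$ need not be unique, and divisibility does not imply unperforation.

\begin{theor}\label{closed}
For a partially ordered abelian group $G$, the following are equivalent:
\begin{enumerate}
\item Every consistent system over $G$ has a solution in $G$.
\item $G$ is a directed Riesz group and $G^+$ is divisible.
\end{enumerate}
\end{theor}
\begin{proof}
(1)$\Rightarrow$(2). The following systems are consistent: $x\geq g_1,g_2$, for arbitrary $g_1,g_2$; $g_1,g_2\le x\le h_1,h_2$, when $g_i\le h_j$ for all $i,j$; and $x\geq0$, $g\le cx\le g$, when $g\geq0$.

(2)$\Rightarrow$(1). Consider first a consistent system $m_ix+g_i\geq0$ in one unknown. Let $S$ be the submonoid of $\Z\times G$ generated by the pairs $(m_i,g_i)$. We prove by induction on $c\geq0$ that there is $x_c$ in $G$ with
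\begin{equation}\label{claim}
mx_c+g\geq0\quad\text{for all $(m,g)\in S$ with $m\le c$.}
\end{equation}
For $c\geq\max_i m_i$, such an element solves the system.

Let $c=0$. The pairs in $S$ with $m\le0$ are sums of finitely many of them. Take $x_0$ below $0$ and below the second coordinates of these generators. For a generator with $m<0$ we get $|m|x_0\le x_0\le g$, and for one with $m=0$ we have $g\geq0$ by consistency.

Now let $c\geq1$. After replacing $g_i$ by $g_i+m_ix_{c-1}$, which translates the unknown, we may assume that
\begin{equation}\label{reduced}
g\geq0\quad\text{for all $(m,g)\in S$ with $m\le c-1$.}
\end{equation}
Let $L$ consist of $0$ and the elements $-\sum w_ig_i$, where $w$ runs over the minimal solutions of $\sum w_im_i=c$. Then $(c,-l)\in S$ for each non-zero $l$ in $L$. Also, by consistency, for each $(c,g)$ in $S$ there is $l$ in $L$ with $-g\le l$. Put
\[
T=\{(q,g)\in\Z^+\times G\mid (m,g)\in S\text{ for some $m$ with }m+qc\le c-1\}.
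\]

Take $(q,g)$ in $T$, with $m$ as in this definition. Let $\sigma$ be a sum of $q$ elements of $L$, of which $q'$ are non-zero. Then $(m+q'c,\,g-\sigma)\in S$ and $m+q'c\le c-1$, so $\sigma\le g$ by (\ref{reduced}). Moreover, all elements of $T$ are sums of elements of a fixed finite subset of $T$. Thus Lemma~\ref{onesided} gives an upper bound $z$ of $L$ with $qz\le g$ for all $(q,g)$ in $T$. Since $z\geq0$, we can write $z=cx_c$ with $x_c\geq0$.

We check (\ref{claim}) for $(m,g)$ in $S$.
\begin{itemize}
\item If $m=c$, then $mx_c+g=z+g\geq0$.
\item If $0\le m<c$, then $x_c\geq0$ and $g\geq0$.
\item If $m<0$, put $q=\lceil |m|/c\rceil$. Then $m+qc\le c-1$, so $(q,g)\in T$ and $|m|x_c\le qcx_c=qz\le g$.
\end{itemize}
This settles the case of one unknown.

For $n>1$ unknowns, the vectors $w$ for which $\sum w_ia_i$ vanishes in the last $n-1$ coordinates form a finitely generated monoid. Its generators define a consistent system in the first unknown, which we solve. Substituting the solution leaves a consistent system in $n-1$ unknowns, and we finish by induction.
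\end{proof}

In the language of model theory, the groups in (2) are exactly the algebraically closed partially ordered abelian groups.

\section{A theorem of the alternative}

We now remove divisibility. Every Riesz group is divisible up to an error controlled by an arbitrary order-unit. The ordered decomposition in the next proof is due to Wehrung \cite[Lemma 1.9]{W1}.

\begin{lem}\label{divide}
Let $G$ be a Riesz group with order-unit $e$, and let $g\in G^+$ and $c\in\N$. There is $x\in G^+$ with $g\le cx\le g+(c-1)e$.
\end{lem}
\begin{proof}
Choose $N$ with $g\le Ne$, and write $g=v_1+\dots+v_N$ with $0\le v_i\le e$. Interpolate $g_1$ between the $v_i$ and $\{e,g\}$. Then $0\le g-g_1\le(N-1)g_1$. Repeating the argument with $g_1$ in place of $e$, we obtain $g=g_1+\dots+g_N$ with $e\geq g_1\geq\dots\geq g_N\geq0$.

Put $g_j=0$ for $j>N$, and let $x=\sum_{k\geq0}g_{kc+1}$. Since $cg_{kc+1}\geq g_{kc+1}+\dots+g_{kc+c}$, we have $cx\geq g$. For $k\geq1$ we also have $cg_{kc+1}\le g_{(k-1)c+2}+\dots+g_{kc+1}$. Hence $cx\le cg_1+(g-g_1)\le g+(c-1)e$.
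\end{proof}

\begin{theor}\label{proximity}
Given $a_1,\dots,a_r$ in $\Z^n$, there is $K\in\N$ with the following property. If $G$ is a Riesz group, $e$ is any order-unit of $G$, and the system $a_i\cdot x+g_i\geq0$ is consistent over $G$, then there is $x\in G^n$ with $a_i\cdot x+g_i\geq-Ke$ for all $i$.
\end{theor}
\begin{proof}
Suppose that each $k$ in $\N$ fails, as witnessed by a group $G_k$, an order-unit $e_k$ and elements $g_{i,k}$. The product $P=\prod_kG_k$ is a directed Riesz group. Put $e=(e_k)$ and $g_i=(g_{i,k})$, and consider the ideal
\[
I=\{z\in P\mid -Ne\le z\le Ne\text{ for some }N\in\N\}.
\]
The quotient $P/I$ is a directed Riesz group \cite[Proposition 2.3]{G1}. Its positive cone is divisible, by Lemma~\ref{divide} applied in each coordinate.

The system $a_i\cdot x+g_i\geq0$ is consistent over $P$, hence over $P/I$, where it has a solution by Theorem~\ref{closed}. Lifting the solution, we find $x\in P^n$ and $K\in\N$ with $a_i\cdot x+g_i\geq-Ke$ for all $i$. The coordinate $k=K$ gives a contradiction.
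\end{proof}

In a simple group every non-zero positive element can serve as $e$, and the next standard fact lets us take it as small as we wish.

\begin{lem}\label{small}
Let $G$ be a simple Riesz group other than $\Z$. Given $v_1,\dots,v_t>0$ and $N\in\N$, there is $e>0$ with $Ne\le v_j$ for all $j$.
\end{lem}
\begin{proof}
If $v,v'>0$, then $v\le nv'$ for some $n$, so Riesz decomposition gives a common lower bound $>0$. If $G$ had a minimal element $>0$, every positive element would be a multiple of it, and $G$ would be $\Z$. So each $v>0$ is a sum of two elements $>0$, and therefore $2e\le v$ for some $e>0$. Now iterate.
\end{proof}

\begin{theor}\label{farkas}
For a simple partially ordered abelian group $G$, the following are equivalent:
\begin{enumerate}
\item Every strictly consistent system over $G$ has a strict solution.
\item $G$ is a Riesz group other than $\Z$.
\end{enumerate}
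\end{theor}
\begin{proof}
(1)$\Rightarrow$(2). For $g>0$ the system $0<x<g$ is strictly consistent, so $G$ is not $\Z$. Let $g_1,g_2\le h_1,h_2$. If $g_i=h_j$ for some $i,j$, this element is an interpolant. Otherwise the system $g_i<x<h_j$ is strictly consistent.

(2)$\Rightarrow$(1). Let $K$ be the constant of Theorem~\ref{proximity} for the given vectors $a_i$. By Lemma~\ref{small} there is $e>0$ such that
\[
(K+1)\Big(\sum_i w_i\Big)e\le\sum_i w_ig_i
\]
for every minimal non-zero balanced combination $w$. Then the system with constants $g_i-(K+1)e$ is consistent. As $e$ is an order-unit, Theorem~\ref{proximity} gives $x$ with $a_i\cdot x+g_i\geq e$ for all $i$.
\end{proof}

For example, in such a group there is $x>0$ with $g<2x$ and $3x<h$ if and only if $0<h$, $g<h$ and $3g<2h$. The theorem can also be read as an extension result of Hahn--Banach type. Call a morphism \emph{strictly positive} if it sends elements $>0$ to elements $>0$.

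\begin{corol}\label{hb}
Let $G$ be a simple Riesz group other than $\Z$. Let $H_0$ be a subgroup of a partially ordered abelian group $H$, with the induced order. Assume that $H/H_0$ is free of finite rank, and that $H^+$ is generated by $H_0^+$ and finitely many other elements. Then every strictly positive morphism $\varphi\colon H_0\to G$ has a strictly positive extension to $H$.
\end{corol}
\begin{proof}
Write $H=\Z^n\oplus H_0$, and let $(a_i,h_i)>0$ be the additional generators. If $w$ is a non-zero balanced combination for the $a_i$, then $\sum w_ih_i>0$ in $H_0$. So the system $a_i\cdot x+\varphi(h_i)>0$ is strictly consistent, and a strict solution defines the extension.
\end{proof}

\section{One gap forces all gaps}

Theorem~\ref{farkas} produces inequalities, whereas perforation consists of inequalities that fail. To make an element non-positive, we place it below a fixed non-positive element. The following lemma provides one that gives consistent systems.

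\begin{lem}\label{gap}
If a simple group $G$ is not strictly unperforated, there is $y\notin G^+$ such that $ky>0$ for all $k\geq2$.
\end{lem}
\begin{proof}
Take $g\notin G^+$ with $ng>0$ for some $n$. Since $ng$ is an order-unit, $kg>0$ for all large $k$. Let $y$ be the last multiple of $g$ that is not in $G^+$. For $k\geq2$ we have $ky\geq0$, and $ky\ne0$ because $nky>0$.
\end{proof}

Note that a group as in Lemma~\ref{gap} is not $\Z$.

\begin{theor}\label{components}
Let $G$ be a simple Riesz group that is not strictly unperforated. Let $H$ be $\Z^n$ ordered by a finitely generated strict cone, and let $F\subseteq H\setminus H^+$ be finite. Then there is a strictly positive morphism $\varphi\colon H\to G$ with $\varphi(F)\cap G^+=\emptyset$. In particular, every simple component order-embeds into $G$.
\end{theor}
\begin{proof}
Take $y$ as in Lemma~\ref{gap}. Regard the images of the basis of $H$ as unknowns. Impose $\varphi(h)>0$ for $h$ in a finite set of non-zero generators of $H^+$, and $\varphi(f)<y$ for $f$ in $F$.

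A non-zero balanced combination expresses a sum of $k$ elements of $F$ as a sum of generators of $H^+$, and its value is $ky$. We cannot have $k=0$, because the cone is strict. We cannot have $k=1$, because $F\cap H^+=\emptyset$. So the system is strictly consistent and Theorem~\ref{farkas} applies. Since $y\notin G^+$, no $\varphi(f)$ lies in $G^+$.

For a simple component $(\Z,S)$, take $F=\Z^+\setminus S$. A positive multiple of $\varphi(1)$ is $>0$, so $\varphi$ is injective and sends no negative integer into $G^+$. Hence $\varphi^{-1}(G^+)=S$.
\end{proof}

We turn to intervals. Let $e_1,\dots,e_k$ be the basis of $(\Z^+)^k$. For intervals $X_1,\dots,X_k$ and $m\in(\Z^+)^k$, write $X(m)=\sum m_iX_i$.

\begin{defi}{\rm
A \emph{pattern} consists of two finite sets $\cR$ and $\cN$ of pairs of elements of $(\Z^+)^k$. Non-zero intervals $X_1,\dots,X_k$ \emph{realize} it if
\[
X(r)\subseteq X(s)\ \text{ for }(r,s)\in\cR,\qquad X(p)\not\subseteq X(q)\ \text{ for }(p,q)\in\cN.
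\]
Let $\preceq$ be the smallest translation-invariant preorder on $(\Z^+)^k$ that contains $\cR$ and satisfies $0\preceq m$ for all $m$. The pattern is \emph{admissible} if:
\begin{itemize}
\item[(a)] $p\not\preceq q$ for all $(p,q)$ in $\cN$;
\item[(b)] there is an additive map $\tau\colon(\Z^+)^k\to\Z^+$ with $\tau(e_i)\geq1$ for all $i$, and $\tau(r)\le\tau(s)$ for all $(r,s)$ in $\cR$.
\end{itemize}}
\end{defi}

A pattern realized by bounded intervals in any simple group is admissible. Indeed, $m\preceq m'$ implies $X(m)\subseteq X(m')$, which gives (a). The suprema of a state on the $X_i$ solve the inequalities in (b) in positive real numbers, so these inequalities also have a solution in positive integers.

\begin{theor}\label{bounded}
Let $G$ be a simple Riesz group that is not strictly unperforated. Then every admissible pattern is realized by bounded, countably generated intervals in $G^+$.
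\end{theor}
\begin{proof}
The map $\tau$ is monotone for $\preceq$. Hence we may add $(e_1,0)$ to $\cN$, and assume that $\cN=\{(p_l,q_l)\mid1\le l\le t\}$ with $t\geq1$. We may also assume that $s\neq0$ for all $(r,s)$ in $\cR$, since $s=0$ forces $r=0$. Fix $C\in\N$ with $\tau(q_l)\le C$ for all $l$.

For $j\in(\Z^+)^t$ put $|j|=\sum j_l$, and let $\varepsilon_1,\dots,\varepsilon_t$ be the basis of $(\Z^+)^t$. Let $U\subseteq(\Z^+)^k\times(\Z^+)^t$ consist of
\begin{itemize}
\item the pair $(0,0)$;
\item the pairs $(m,\varepsilon_l)$ with $m\preceq q_l$;
\item the pairs $(m,j)$ with $|j|\geq2$ and $\tau(m)\le C|j|$.
\end{itemize}
Then $U$ is a monoid, and
\begin{equation}\label{hered}
(m,j)\in U\ \text{ and }\ m'\preceq m\quad\Longrightarrow\quad(m',j)\in U.
\end{equation}

We claim that $U$ is finitely generated. It lies in the finitely generated monoid $U'=\{(m,j)\mid\tau(m)\le C|j|\}$, and it agrees with $U'$ where $|j|\geq2$. If the generators of $U'$ have $|j|\le d$, then each element with $|j|\geq d+3$ is a sum of two elements with $|j|\geq2$. So $U$ is generated by the finite set $U_0$ of its elements with $1\le|j|\le d+2$.

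We shall construct additive maps $a_n\colon(\Z^+)^k\to G^+$, each time treating the $a_n(e_i)$ as unknowns. Take $y$ as in Lemma~\ref{gap}. For $a_0$ we impose
\[
a_0(e_i)>0\quad(1\le i\le k),\qquad a_0(m)<a_0\Big(\sum_lj_lp_l\Big)+|j|y\quad((m,j)\in U_0).
\]
A balanced combination yields $v\in(\Z^+)^k$ and $(m,j)\in U$ with $m=v+\sum j_lp_l$, and its value is $|j|y$. If $j=0$, then $m=v=0$ and the combination is zero. If $j=\varepsilon_l$, then $p_l\preceq m\preceq q_l$, contrary to (a). So the system is strictly consistent, and $a_0$ exists by Theorem~\ref{farkas}.

Put $b_l=a_0(p_l)+y$ and $b(j)=\sum j_lb_l$. Then, for $n=0$,
\begin{equation}\label{inv}
a_n(m)<b(j)\quad\text{for all non-zero }(m,j)\in U.
\end{equation}
Given $a_n$ satisfying (\ref{inv}), consider the system
\begin{align*}
a_{n+1}(e_i)&>a_n(e_i)&&(1\le i\le k),\\
a_{n+1}(s)&>a_n(r)&&((r,s)\in\cR),\\
a_{n+1}(m)&<b(j)&&((m,j)\in U_0).
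\end{align*}
A non-zero balanced combination must use the last line. It yields a non-zero $(m,j)\in U$ and a decomposition $m=v+\sum_\alpha s_\alpha$, with $v\in(\Z^+)^k$ and $(r_\alpha,s_\alpha)\in\cR$. Its value is $b(j)-a_n(m')$, where $m'=v+\sum_\alpha r_\alpha\preceq m$. This is $>0$ by (\ref{hered}) and (\ref{inv}). Hence $a_{n+1}$ exists, and it satisfies (\ref{inv}).

Let $X_i=\bigcup_n[0,a_n(e_i)]$, so that $X(m)=\bigcup_n[0,a_n(m)]$. These intervals are non-zero and countably generated. They are bounded by (\ref{inv}), since $(e_i,j)\in U$ for large $|j|$. The second line of the system gives $X(r)\subseteq X(s)$ for $(r,s)$ in $\cR$. Finally, $X(q_l)\subseteq[0,b_l]$, whereas $a_0(p_l)\in X(p_l)$ and $a_0(p_l)\not\le b_l$ because $y\notin G^+$.
\end{proof}

Recall that the \emph{algebraic preorder} of a monoid is given by $a\le b$ if $a+c=b$ for some $c$.

\begin{corol}\label{dichotomy}
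For a simple Riesz group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is not strictly unperforated.
\item Every simple component order-embeds into $G$.
\item Let $M$ be any finitely generated abelian monoid having a morphism $\tau\colon M\to\Z^+$ with $\tau^{-1}(0)=\{0\}$, and let $E\subseteq M$ be finite. Then there is a morphism $M\to\Lambda_\sigma(G^+)$ that is injective on $E$ and reflects the algebraic preorder on $E$.
\item $\Lambda_\sigma(G^+)$ is not separative.
\end{enumerate}
\end{corol}
\begin{proof}
(1)$\Leftrightarrow$(2). Use Theorem~\ref{components} in one direction, and the component with cone $\{0,2,3,\dots\}$ in the other.

(1)$\Rightarrow$(3). By R\'edei's theorem, $M$ has a finite presentation on non-zero generators. Let $\cR$ consist of the defining relations, read in both directions. Then $\preceq$ is the pullback of the algebraic preorder of $M$, which is antisymmetric because of $\tau$. Let $\cN$ represent the pairs $(p,q)$ in $E\times E$ with $p\not\le q$, and apply Theorem~\ref{bounded}. The resulting morphism is as required, since $X+Z=Y$ implies $X\subseteq Y$.

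(3)$\Rightarrow$(4). Take $M=\langle a,b\mid2a=a+b=2b\rangle$ and $E=\{a,b\}$.

(4)$\Rightarrow$(1). Suppose that $G$ is strictly unperforated and that $2X=X+Y=2Y$. If $X$ has a largest element $x$, then $2x\le x+v$ for some $v$ in $Y$, so $X\subseteq Y$. Otherwise, given $x$ in $X$, choose $x'$ in $X$ with $x<x'$, and $v$ in $Y$ with $2x'\le2v$. Then $2(v-x)>0$, so $x<v$, and again $X\subseteq Y$. By symmetry, $X=Y$.
\end{proof}

\section{One wild interval forces all wild intervals}

An interval of Wehrung's type can take over the role of the element $y$ of Lemma~\ref{gap}. This gives enough room to handle infinitely many conditions, with no need for a state.

\begin{lem}\label{cert}
Let $G$ be a simple group with a proper interval $D$ such that $nD=G^+$ for some $n$. Then there is an upward directed set $J\subseteq G$, disjoint from $G^+$, such that for all $k\geq2$ and $h\in G$ some $y$ in $J$ satisfies $ky>h$.
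\end{lem}
\begin{proof}
Replacing $D$ by its last proper multiple, we may assume that $kD=G^+$ for all $k\geq2$. Take $x\in G^+\setminus D$ and put $J=\{d-x\mid d\in D\}$. It is disjoint from $G^+$ because $D$ is hereditary. Given $k$ and $h$, choose $g\in G^+$ with $g>h+kx$. Since $D$ is directed and $kD=G^+$, there is $d$ in $D$ with $kd\geq g$. Then $k(d-x)>h$.
\end{proof}

A \emph{positively ordered monoid} is an abelian monoid with a translation-invariant partial order in which $0$ is the least element. If $G$ is simple, then every ordered submonoid of $\Lambda_\sigma(G^+)$ satisfies:
\begin{equation}\tag{$*$}
\text{if $x\ne0$ and $nx\le q$ for all $n\in\N$, then $q$ is the largest element.}
\end{equation}
Indeed, an interval that contains all multiples of an order-unit is $G^+$. This is the only restriction.

\begin{theor}\label{universal}
Let $G$ be a simple Riesz group with a proper interval $D$ such that $nD=G^+$ for some $n$. Then a countable positively ordered monoid $M$ is isomorphic to an ordered submonoid of $\Lambda_\sigma(G^+)$ if and only if it satisfies $(*)$. The non-zero intervals in that submonoid can be taken to be unbounded.
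\end{theor}
\begin{proof}
Assume that $M\neq\{0\}$ satisfies $(*)$. The group $G$ is not $\Z$, where all proper intervals are bounded. Fix $u>0$ in $G$, and take $J$ as in Lemma~\ref{cert}.

List the non-zero elements of $M$ as $x_1,x_2,\dots$, with repetitions if necessary. Let $F$ be the free abelian monoid on $e_1,e_2,\dots$, let $F_n$ be generated by $e_1,\dots,e_n$, and define $\pi\colon F\to M$ by $\pi(e_i)=x_i$. Choose increasing sequences of finite sets $\cR_n,\cN_n\subseteq F_n\times F_n$, with $\cN_0=\emptyset$, such that
\[
\bigcup_n\cR_n=\{(r,s)\mid s\ne0,\ \pi(r)\le\pi(s)\},\qquad\bigcup_n\cN_n=\{(p,q)\mid\pi(p)\not\le\pi(q)\}.
\]
For $\nu=(p,q)$ in $\cN_n$, put
\[
Q_n(\nu)=\{m\in F_n\mid\pi(m)\le\pi(q)\}.
\]
This set is finite. Otherwise all multiples of some $x_i$ would lie below $\pi(q)$, which would then be the largest element by $(*)$, contrary to $\pi(p)\not\le\pi(q)$. Choose $N_n\in\N$ larger than all coordinates of all elements of these sets.

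We construct an increasing sequence $(y_n)$ in $J$ and additive maps $a_n\colon F\to G^+$ with $a_n(e_i)=0$ for $i>n$. We start from $a_0=0$ and any $y_0$ in $J$. For $\nu=(p,q)$ we write $b_\nu=a_n(p)$, where $n$ is the first index with $\nu\in\cN_n$. For $n\geq1$ we require:
\begin{enumerate}
\item[(a)] $a_n(e_i)>a_{n-1}(e_i)$ for $i\le n$;
\item[(b)] $a_n(s)>a_{n-1}(r)$ for $(r,s)$ in $\cR_n$;
\item[(c)] $N_na_n(e_i)>N_nnu$ for $i\le n$;
\item[(d)] $a_n(m)<b_\nu+y_n$ for $\nu$ in $\cN_n$ and $m$ in $Q_n(\nu)$.
\end{enumerate}

Suppose that the construction has been carried out up to $n-1$. Conditions (a)--(d) form a system in the unknowns $a_n(e_1),\dots,a_n(e_n)$. Here $b_\nu$ is a constant if $\nu\in\cN_{n-1}$, and a linear expression in the unknowns otherwise. The coefficients do not depend on $y_n$. Consider one of the finitely many minimal non-zero balanced combinations, and let $k$ be the number of inequalities of type (d) in it, counted with multiplicity. The other inequalities have non-zero, non-negative coefficient vectors, so $k\geq1$.

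If $k\geq2$, the value has the form $ky_n+h$, with $h$ independent of $y_n$. By Lemma~\ref{cert} we can choose $y_n\geq y_{n-1}$ in $J$ so that all these values are $>0$.

Suppose that $k=1$, and let the inequality of type (d) correspond to $\nu=(p,q)$ and $m$. If $\nu\notin\cN_{n-1}$, then balancing gives $m=p+v$ for some $v$ in $F_n$. Thus $\pi(p)\le\pi(m)\le\pi(q)$, which is false. So $\nu\in\cN_{n-1}$. No inequality of type (c) occurs, by the choice of $N_n$. Hence $m=v+\sum_\alpha s_\alpha$, with $v\in F_n$ and $(r_\alpha,s_\alpha)\in\cR_n$, and the value is
\[
b_\nu+y_n-a_{n-1}(m'),\qquad\text{where }m'=v+\sum_\alpha r_\alpha.
\]
We have $\pi(m')\le\pi(m)\le\pi(q)$. Deleting the $e_n$-coordinate of $m'$ gives an element of $Q_{n-1}(\nu)$ with the same image under $a_{n-1}$. So the value is $>0$, by (d) at stage $n-1$ and because $y_n\geq y_{n-1}$.

Therefore the system is strictly consistent, and Theorem~\ref{farkas} provides $a_n$.

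By (a), the formula $X(m)=\bigcup_n[0,a_n(m)]$ defines a morphism $X\colon F\to\Lambda_\sigma(G^+)$. If $\pi(r)\le\pi(s)$, then $X(r)\subseteq X(s)$. This follows from (b) when $s\neq0$, and $s=0$ forces $r=0$.

If $\pi(p)\not\le\pi(q)$ and $\nu=(p,q)$, then $b_\nu\in X(p)$. If also $b_\nu\in X(q)$, then $b_\nu\le a_n(q)<b_\nu+y_n$ for large $n$, by (d). This is impossible, since $y_n\notin G^+$.

Thus $X(r)\subseteq X(s)$ if and only if $\pi(r)\le\pi(s)$, and $X$ induces the desired embedding of $M$. By (c), every state normalized at $u$ takes a value $\geq n$ at $a_n(e_i)$ for $n\geq i$. So the non-zero intervals in the image are unbounded.
\end{proof}

The next corollary contains, for an arbitrary such group, the kinds of intervals that appear in the main examples of \cite{OPP}.

\begin{corol}\label{monster}
Let $G$ be as in Theorem~\ref{universal}. Then there are unbounded, countably generated intervals $D_2\supseteq D_3\supseteq\cdots$ and $D_\infty$ such that:
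\begin{enumerate}
\item $tD_q=G^+$ if and only if $t\geq q$;
\item $tD_\infty\neq G^+$ for all $t$ in $\N$.
\end{enumerate}
\end{corol}
\begin{proof}
For (1), apply Theorem~\ref{universal} to $(\Q\cap[0,1))\cup\{\infty\}$, where sums $\geq1$ are declared to be $\infty$. Let $D_q$ be the image of $1/q$. The image of $\infty$ is a non-zero interval $X$ with $2X=X$, so it is $G^+$. For (2), apply the theorem to $\Z^+$, and let $D_\infty$ be the image of $1$.
\end{proof}

\section{Final comments and remarks}

We now translate the results into K-theory. For a ring or $C^*$-algebra $B$, let $V(B)$ be the monoid of equivalence classes of idempotents, or projections, in matrices over $B$. Let $A$ be a separable, simple, non-elementary $C^*$-algebra with real rank zero and stable rank one. Then $K_0(A)$ is a simple Riesz group, and there is a monoid isomorphism
\begin{equation}\label{iso}
V(\cM(A\otimes\K))\cong\Lambda_\sigma(K_0(A)^+)
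\end{equation}
that sends the class of the unit to $K_0(A)^+$ (\cite[Theorem 1.10]{G2}, \cite[Theorem 2.4]{Per}). Those theorems concern the intervals that have a complement in a multiple of the generating interval. For a stable algebra the generating interval is the whole positive cone, so this is no restriction.

Recall that $A$ has the \emph{corona factorization property} if every full projection in $\cM(A\otimes\K)$ is properly infinite (see \cite{OPR}).

\begin{corol}\label{cstar}
Let $A$ be as above.
\begin{enumerate}
\item The monoid $V(\cM(A\otimes\K))$ is separative if and only if $K_0(A)$ is strictly unperforated. When this fails, $K_0(A)$ contains every simple component, and $V(\cM(A\otimes\K))$ has property {\rm(3)} of Corollary~\ref{dichotomy}.
\item Suppose that $A$ does not have the corona factorization property. Then a countable abelian monoid embeds into $V(\cM(A\otimes\K))$ if and only if its algebraic preorder is a partial order satisfying $(*)$.
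\end{enumerate}
\end{corol}
\begin{proof}
Part (1) follows from (\ref{iso}) and Corollary~\ref{dichotomy}.

For (2), put $G=K_0(A)$. A full projection that is not properly infinite corresponds to a proper interval with a multiple equal to $G^+$. So the condition is sufficient, by Theorem~\ref{universal}. Conversely, the algebraic preorder of a submonoid of $\Lambda_\sigma(G^+)$ implies inclusion, so it is antisymmetric. An element above all multiples of a non-zero element is $G^+$, which absorbs every interval. Thus $(*)$ holds.
\end{proof}

If moreover $K_1(A)=0$, then $\cM(A\otimes\K)$ has real rank zero \cite{Lin}. Hence any failure of strict unperforation in such an algebra gives a non-separative $C^*$-algebra of real rank zero. The intervals of \cite{OPP}, which were proposed there as a route to the Separativity Problem of \cite{AGOP}, are not needed for this.

The same happens for rings. Let $R$ be a simple unit-regular ring, and let $B$ be the ring of countably infinite matrices over $R$ with finitely many non-zero entries in each row and column. Then $B$ is an exchange ring \cite{OM}, and $V(B)\cong\Lambda_\sigma(K_0(R)^+)$ \cite{AP}. By Corollary~\ref{dichotomy}, \emph{$B$ is separative if and only if $K_0(R)$ is strictly unperforated}.

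\begin{rema}{\rm
Strictness cannot be dropped from Theorem~\ref{farkas}. Let $G$ be torsion-free, as the groups in \cite{OPP} are, and take $y$ as in Lemma~\ref{gap}. The system $x\geq0$, $2y\le2x\le2y$ is consistent, but it has no solution in $G$.

Our proofs also use cancellation throughout. We have no counterpart of Theorem~\ref{farkas} for non-cancellative refinement monoids, and so we obtain no realization theorem for them.}
\end{rema}

By Corollary~\ref{monster}, the first kind of wild interval studied in \cite{OPP} always brings the second kind with it. We have not been able to decide the converse.

\begin{probl}{\rm
Suppose that a countable simple Riesz group $G$ has an unbounded proper interval. Must it have a proper interval $D$ with $2D=G^+$?}
\end{probl}

\end{document}
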